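\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dr}{\Delta_{\rho}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\hn}{\hat{\nu}}
\newcommand{\hR}{\hat{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}

\begin{document}
\title{\Large\bf Odd Scalar Curvature in Singular Anti-Poisson Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batalin and Bering identified the zeroth-order term $\nu$ of the
field-antifield $\Delta$ operator with $-1/8$ times an odd scalar curvature.
They assumed a compatible two-form, which forces the antibracket to have
locally constant rank. We remove this assumption. A density $\rho$ on an
arbitrary anti-Poisson manifold $M$ induces a canonical density on an
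antisymplectic double $s,t:\Sigma\to M$. We prove that $\Dr+\nu$ is nilpotent
if and only if the odd scalar curvature of $\Sigma$ equals
$-8(s^*\nu-t^*\nu)$. With one more field-antifield pair, the relation
$R=-8\nu$ holds for every nilpotent operator $\Dr+\nu$. We also prove this
relation on $M$ itself for all antibrackets induced by antisymplectic Lie
algebroids, which contains the earlier theorem as a special case. An example
shows that affine connections on $M$ cannot give these results.
\end{abstract}

\section{Introduction}

This Letter extends the curvature interpretation of the two-loop term in the
field-antifield formalism to antibrackets of non-constant rank. In that
formalism \cite{bv81}, the quantum action $W$ of a gauge theory obeys
$\Delta e^{\frac{i}{\hbar}W}=0$, where $\Delta=\Dr+\nu$ is the sum of an odd
Laplacian and an odd function. Written out, the equation is
\begin{equation}
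\tfrac12(W,W)=i\hbar\,\Dr W+\hbar^2\nu~.
\end{equation}
The role of $\nu$ is to make $\Delta$ nilpotent without restricting the
measure density $\rho$ \cite{b06,b07,bb07}. For a non-degenerate antibracket
there is a canonical choice $\nu_\rho$, which comes from Khudaverdian's
operator on semidensities \cite{k04}. Batalin and Bering proved that
\begin{equation}
R=-8\nu_\rho~, \label{bb}
\end{equation}
where $R$ is the odd scalar curvature of any torsion-free affine connection
that preserves the antibracket and the density. They did so first in the
non-degenerate case \cite{bb07}, and then for degenerate antibrackets with a
compatible two-form \cite{bb08}.

A compatible two-form excludes all points where the rank jumps. Much less is
known about such points. Bering remarked that the canonical operator can
sometimes be extended to them by continuity \cite{b07}. The existence of $\nu$
is obstructed by the modular class of Khudaverdian and Voronov \cite{kv02},
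and Khudaverdian and Peddie showed that this class can be non-zero
\cite{kp15}. Behrend, Peddie and Xu developed the obstruction theory for
homotopy brackets and quantized the linear ones \cite{bpx22}. Later work on
the odd scalar curvature, such as Ref.~\cite{hvv20}, concerns the
non-degenerate case. To our knowledge, Ref.~\cite{bb08} has remained the most
general version of eq.~\eqref{bb}.

We shall borrow several tools from ordinary Poisson geometry. These are dual
pairs and local symplectic groupoids \cite{w83,k87}, their construction from
sprays \cite{cm10,fm16}, and symplectic Lie algebroids \cite{nt01}. The odd
symplectic groupoid and Khudaverdian's operator on it were used by \v{S}evera
to deform the algebra of differential forms \cite{s02}. The idea of studying a
degenerate antibracket on a larger, non-degenerate space also underlies the
conversion of second-class constraints \cite{b07,bb07}.

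We consider finitely many variables. Our main result,
eqs.~\eqref{main1}--\eqref{main3}, is a curvature formula for \emph{every}
anti-Poisson manifold $M$ and every density. The curvature is taken on an
antisymplectic double of $M$, where the required connections always exist. It
decides whether a nilpotent $\Delta$ operator exists, and it determines all of
them. A second result, eq.~\eqref{main4}, gives the formula on $M$ itself for
a class of singular antibrackets, and includes the theorem of
Ref.~\cite{bb08}. The non-degenerate case of eq.~\eqref{bb} is used as an
input. The main new ingredient is a density on the double that lifts the odd
Laplacian along both projections at once.

\section{Anti-Poisson Structure $E^{AB}$}

Let $M$ be a smooth supermanifold with coordinates $z^A$ of parity $\eps_A$,
$A=1,\ldots,N$. Let
\begin{equation}
(f,g)=(f\overleftarrow{\partial}_{\!A})E^{AB}(\partial_Bg)
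=-(-1)^{(\eps_f+1)(\eps_g+1)}(g,f)
\end{equation}
be an odd bracket that satisfies the Jacobi identity. No assumption is made on
its rank. The geometric data contain no odd constants. We take $N\geq2$, since
otherwise $E=0$.

Test functions and test vector fields may be multiplied by auxiliary odd
constants. It is therefore enough to check multilinear identities on
\emph{odd} Hamiltonians, \emph{odd} one-forms and \emph{even} vector fields,
and we do so throughout. The Cartan calculus then has its usual signs. With
$X_f\equiv(f,\cdot)\equiv\sharp\,df$ one has
\begin{equation}
[X_f,X_g]=X_{(f,g)}~,\qquad \beta(\sharp\alpha)=-\alpha(\sharp\beta)~.
\label{jac}
\end{equation}
An antisymplectic two-form $\omega$ defines an antibracket by
$\iota_{X_f}\omega=-df$.

We call $E$ \emph{regular} if the image of $\sharp$ is a subbundle of $TM$,
and \emph{singular} otherwise. A regular $E$ is constant in local Darboux
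coordinates \cite{b07}. A compatible two-form $E_{AB}$ in the sense of
Ref.~\cite{bb08} satisfies $E^{AB}E_{BC}E^{CD}=E^{AD}$. The image of $\sharp$
is then the image of the idempotent $E^{AB}E_{BC}$, so $E$ is regular.

\section{The $\Delta$ Operator}

Densities are even and invertible. They matter only up to locally constant
factors, so orientations can be ignored. The odd Laplacian is
\begin{equation}
\Dr\equiv\frac{(-1)^{\eps_A}}{2\rho}\,\partial_A\,\rho E^{AB}\partial_B~,
\qquad \Dr f=-\tfrac12\dv_\rho X_f\quad\text{for odd }f~. \label{lap}
\end{equation}
We write $\Delta_1$ when $\rho=1$ in a given chart. For an even invertible
function $\psi$,
\begin{equation}
\Delta_{\psi^2\rho}=\Dr+(\ln\psi,\cdot)
=\psi^{-1}\Dr\circ\psi-\psi^{-1}(\Dr\psi)~. \label{rescale}
\end{equation}
The square $\Dr^2$ is an even vector field \cite{kv02}. For an odd function
$\nu$, the operator $\Delta\equiv\Dr+\nu$ has the square
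$\Delta^2=\Dr^2-X_\nu+(\Dr\nu)$. It follows that
\begin{equation}
\Delta^2=0\quad\Longleftrightarrow\quad\Dr^2=X_\nu
\quad\Longrightarrow\quad(\Dr\nu)=0~. \label{nil}
\end{equation}
To see the last implication, note that
$\int\rho\,X_\nu f=\int\rho\,\Dr(\Dr f)=0$ for every compactly supported $f$,
so that $\dv_\rho X_\nu=0$. If $\nu$ exists, it is thus unique up to an odd
Casimir.

\section{Connection and Curvature}

A connection $\nabla$ is called \emph{compatible} with $(E,\rho)$ if
\begin{equation}
\nabla_XY-\nabla_YX=[X,Y]~,\qquad \nabla E=0~,\qquad
\dv_\nabla X\equiv\str(\nabla X)=\dv_\rho X~.
\end{equation}
In the conventions of Ref.~\cite{bb08}, the Ricci tensor and the odd scalar
curvature are
\begin{equation}
R_{AB}\equiv R^C{}_{CAB}~,\qquad R\equiv E^{AB}R_{BA}~. \label{defr}
\end{equation}

We shall use the following known result \cite{k04,b06,bb07}. \emph{On an
antisymplectic manifold, the expression
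$\nu_\rho\equiv\rho^{-1/2}(\Delta_1\rho^{1/2})$, evaluated in Darboux
coordinates, is a scalar. It satisfies}
\begin{equation}
\Dr^2=X_{\nu_\rho}~,\qquad
\nu_{\psi^2\rho}=\nu_\rho+\psi^{-1}(\Dr\psi)~,\qquad R=-8\nu_\rho~,
\label{known}
\end{equation}
\emph{where $R$ belongs to any compatible connection.} These are identities
between local expressions, so they remain valid if the data depend on even or
odd parameters. Note that $\nu_\rho$ changes sign with $E$. The same Darboux
expression defines $\nu_\rho$ for any regular $E$ \cite{b07}.

\section{The Double $\Sigma$}

A \emph{double} of $M$ is an antisymplectic manifold $\Sigma\supset M$ of
dimension $N|N$ with two maps. The first is a submersion $s:\Sigma\to M$ that
is the identity on $M$. The second is an involution $j$ that fixes $M$
pointwise and reverses the sign of the antibracket. With $t\equiv s\circ j$,
we require
\begin{equation}
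(s^*f,s^*g)=s^*(f,g)~,\qquad (s^*f,t^*g)=0~. \label{pair}
\end{equation}
Then $(t^*f,t^*g)=-t^*(f,g)$. For a non-degenerate $M$ one may take
$M\times M$, with the opposite bracket on the second factor. All statements
about $\Sigma$ refer to a sufficiently small neighborhood of $M$.

The $N$ vector fields $X_{s^*z^A}$ are independent and tangent to the fibers
of $t$. They therefore form a frame of $\ker dt$, and
\begin{equation}
(F,s^*f)=0\ \text{ for all }f\quad\Longleftrightarrow\quad F=t^*(F|_M)~.
\label{comm}
\end{equation}

Every anti-Poisson manifold has a double. Let $s:\Pi T^*M\to M$ be the bundle
of odd covectors $\xi$, with tautological odd one-form $\lambda$. Let $V$ be
the horizontal lift of $\sharp\xi$ for an arbitrary auxiliary affine
connection, and let $\varphi_\tau$ be the flow of $V$. Then
\begin{equation}
\omega\equiv\int_0^1\!d\tau\,\varphi_\tau^*d\lambda~,\qquad
j(\xi)\equiv-\varphi_1(\xi)~, \label{spray}
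\end{equation}
make a neighborhood of the zero section into a double, which we call the
\emph{spray double}. This is the odd version of the construction in
Refs.~\cite{cm10,fm16}. It is verified in Appendix~\ref{appdouble}.

\section{The Density $\hr$}

Let $\rho_1$ and $\rho_2$ be densities on $M$. Near a point of $\Sigma$,
choose charts $z^A$ and $w^A$ around its images under $s$ and $t$. Choose
vector fields $Y_A$ with $Y_A(t^*w^B)=\delta_A^B$. We define a density
$\rho_1\boxtimes\rho_2$ on $\Sigma$ by its value on a frame,
\begin{equation}
(\rho_1\boxtimes\rho_2)\big(X_{s^*z^A}\,;\,Y_B\big)\equiv
s^*\big(\rho_1(z)\big)\;t^*\big(\rho_2(w)\big)~,\qquad
\hr\equiv\rho\boxtimes\rho~. \label{hatrho}
\end{equation}
This is independent of the choices. Another choice of the $Y_A$ changes the
frame by a unipotent matrix. A change of $w$ with Jacobian matrix $J$
multiplies both sides by $(\sdet J)^{-1}$. Under a change of $z$, the fields
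$X_{s^*z^A}$ transform with $J$ rather than $J^{-1}$. However, they have the
reversed parities $\eps_A+1$, and reversing the parities inverts the
superdeterminant. So both sides again acquire the factor $(\sdet J)^{-1}$.

The density $\hr$ and its odd scalar $\hn\equiv\nu_{\hr}$ have three basic
properties, which are proven in Appendix~\ref{appmain}:
\begin{equation}
\Delta_{\hr}\,s^*=s^*\Dr~,\qquad \Delta_{\hr}\,t^*=-t^*\Dr~,\qquad
\hn|_M=0~. \label{lift}
\end{equation}

We shall also use the extended double
$\tilde\Sigma\equiv\Sigma\times\RR^{1|1}$. It has one more field-antifield
pair, with $c$ even and $(c,c^*)=1$. Given an odd function $\nu$ on $M$, we
equip it with the density
\begin{equation}
\tilde\rho\equiv(1+c\,c^*\,t^*\nu)^2\,\hr~. \label{tilderho}
\end{equation}

\section{Odd Scalar Curvature}

We can now state the main result.

\emph{Let $(M,E)$ be any anti-Poisson manifold, $\rho$ any density, $\nu$ any
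odd function and $\Sigma$ any double. Then $(\Sigma,\hr)$ and
$(\tilde\Sigma,\tilde\rho)$ admit compatible connections. For any such
connections, the odd scalar curvatures $\hR$ and $\tilde R$ satisfy}
\begin{align}
(\Dr+\nu)^2=0\quad&\Longleftrightarrow\quad \hR=-8\,(s^*\nu-t^*\nu)
\label{main1}\\
&\Longleftrightarrow\quad \tilde R=-8\,s^*\nu~. \label{main2}
\end{align}
\emph{On the spray double one has, whether or not a nilpotent $\Delta$
operator exists,}
\begin{equation}
\hR=-8\int_0^1\!d\tau\,\varphi_\tau^*h~,\qquad h(\xi)\equiv\xi(\Dr^2)~.
\label{main3}
\end{equation}

The connections are constructed in Appendix~\ref{appconn}, and the three
equations are proven in Appendix~\ref{appmain}.

On a given double, $\hR$ depends on $\rho$ only. By eq.~\eqref{main1}, the
modular class vanishes precisely when $\hR$ has the form $s^*r-t^*r$, and the
admissible zeroth-order terms are precisely the functions $-r/8$.
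Equation~\eqref{main2} is the relation \eqref{bb} with no condition on the
rank. Together with $\Delta_{\tilde\rho}s^*=s^*\Dr$, it shows that every
nilpotent operator $\Dr+\nu$ is the restriction of the non-degenerate operator
$\Delta_{\tilde\rho}-\tilde R/8$ to functions on $M$.

Integrals of the type \eqref{main3} are the known way to turn infinitesimal
cocycles into groupoid cocycles \cite{wx91,cms18}. Thus $\hR$ is an odd
counterpart of the modular function of a symplectic groupoid \cite{w97}.

The extra pair $(c,c^*)$ has a simple meaning. Suppose that $\Delta^2=0$. By
eqs.~\eqref{rescale} and \eqref{comm}, the densities $\mu$ on $\Sigma$ with
$\Delta_\mu s^*=s^*\Dr$ are those of the form $\mu=t^*(\psi^2)\hr$. By
eqs.~\eqref{known}, \eqref{lift} and \eqref{main1}, their odd scalar curvature
is
\begin{equation}
-8\,s^*\nu+8\,t^*(\psi^{-1}\Delta\psi)~.
\end{equation}
The extra pair can therefore be omitted exactly when the quantum master
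equation $\Delta\psi=0$ has an even invertible solution. There is none, for
instance, if $E=0$ and $\nu\neq0$.

\section{Odd Scalar Curvature of a Lie Algebroid}
\label{secalg}

For many singular antibrackets the curvature can be computed on $M$. Let
$\cA\to M$ be a Lie superalgebroid with anchor $a$ and with an odd, closed,
non-degenerate two-form $\omega$. We call it \emph{antisymplectic}. It induces
an antibracket on $M$ by
\begin{equation}
X_f\equiv a(u_f)~,\qquad \omega(u_f,v)\equiv-a(v)f~. \label{algbr}
\end{equation}
The anchor need not have constant rank. Any action of a Lie superalgebra with
an odd non-degenerate two-cocycle gives an example. In particular, the
supercommuting fields $k_i(x_i)\partial/\partial x_i$ and
$\partial/\partial\theta_i$ give
\begin{equation}
(x_i,\theta_j)=k_i(x_i)\,\delta_{ij} \label{diag}
\end{equation}
with arbitrary smooth functions $k_i$.

An $\cA$-connection $\nabla$ on $\cA$ is called \emph{compatible} if
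\begin{equation}
\nabla_uv-\nabla_vu=[u,v]~,\qquad\nabla\omega=0~,\qquad
\str(\nabla u)=\dv_\rho a(u)~. \label{algcomp}
\end{equation}
Its odd scalar curvature $R$ is defined as in eq.~\eqref{defr}, with indices
in $\cA$ and with the inverse of $\omega$ in place of $E$. It is a smooth
function on all of $M$. Our second result has three parts.

\emph{(a) If $\cA$ has rank $n|n$ with $n\geq2$, compatible connections exist
for every $\rho$.}

\emph{(b) The function $R$ is the same for all compatible connections, and}
\begin{equation}
\Big(\Dr-\frac R8\Big)^2=0~. \label{main4}
\end{equation}
\emph{The operator $\rho^{1/2}(\Dr-R/8)\rho^{-1/2}$ on semidensities does not
depend on $\rho$.}

\emph{(c) Suppose that in some chart and some frame of $\cA$ the components of
$a$ and $\omega$ are constant and the structure functions vanish. Then
$R=-8\nu_\rho$ in that chart.}

Part (a) is proven in Appendix~\ref{appconn}, and parts (b) and (c) in
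Appendix~\ref{appalg}. The rank condition in (a) can always be met without
changing $E$, by adding a constant abelian summand with zero anchor.

The theorem of Ref.~\cite{bb08} is the case where $E$ is regular and $\cA$ is
the image of $\sharp$, with $\omega(X_f,X_g)=(f,g)$. Indeed, a compatible
affine connection on $M$ preserves $\cA$ and $\omega$. For sections $u,v$ of
$\cA$, the endomorphisms $Y\mapsto\nabla_Yu$ and
$Y\mapsto([\nabla_Y,\nabla_u]-\nabla_{[Y,u]})v$ take values in $\cA$. Their
supertraces over $TM$ and over $\cA$ therefore agree. Hence the restricted
connection satisfies eq.~\eqref{algcomp} and has the same $R$. Part (c)
applies in Darboux coordinates and gives eq.~\eqref{bb}.

\section{Singular Points}

The curvature $\hR$ is always smooth, and it decides the question of extension
by continuity.

\emph{Let $E$ be non-degenerate on a dense open set. Then $\nu_\rho$ extends
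smoothly to a neighborhood of a point of $M$ if and only if, near that point,
$\hR$ lies in the ideal generated by the functions $s^*z^A-t^*z^A$.}

If $\nu_\rho$ extends, then $\Dr+\nu_\rho$ is nilpotent by continuity, and the
claim follows from eq.~\eqref{main1} and Hadamard's lemma. Conversely, let
$\hn=b_A(s^*z^A-t^*z^A)$. Restricting eq.~\eqref{key} below to $M$ gives
$\Dr^2=\sharp\alpha$, with the smooth odd one-form $\alpha=b_A|_M\,dz^A$. On
the dense set one has $\alpha=d\nu_\rho$. So $\alpha$ is closed, and locally
$\alpha=d\nu$ with a smooth odd $\nu$. The difference $\nu-\nu_\rho$ is odd
and locally constant on the dense set, and hence zero.

Three examples show why the main result takes the form it does. The variables
$x,y,u$ are even and $\theta,\eta$ are odd. Brackets that are not listed
vanish or follow by symmetry.

\emph{1. Affine connections on $M$ do not suffice.} On $\RR^{2|2}$ take
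eq.~\eqref{diag} with $k_i=x_i$, and let $\sqrt\rho=1+\theta_1\theta_2$. The
operator $\Delta_1=\sum_i(x_i\partial_{x_i}+\frac12)\partial_{\theta_i}$ is
nilpotent. By eq.~\eqref{rescale}, so is $\Dr+\nu$ with
\begin{equation}
\nu=\rho^{-1/2}(\Delta_1\rho^{1/2})=\tfrac12(\theta_2-\theta_1)~.
\end{equation}
There are no non-zero odd Casimirs, so this $\nu$ is unique. It does not
vanish on the submanifold $x_1=x_2=0$, whereas $E^{AB}$ does. Thus
$E^{AB}R_{BA}\neq-8\nu$ for \emph{every} smooth affine connection on $M$,
compatible or not. Equation~\eqref{main4} does apply, and gives
$R=4(\theta_1-\theta_2)$.

\emph{2. The odd scalar $\nu_\rho$ can have a pole.} Start from Darboux
coordinates $(u,u^*)=(y,y^*)=1$ with $u\neq0$, and set
\begin{equation}
x=u+u^4u^*y^*~,\qquad\theta=u^2u^*~,\qquad\eta=u^3y^*~.
\end{equation}
In the coordinates $(x,y,\theta,\eta)$ the brackets are
\begin{equation}
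\begin{gathered}
(x,x)=2x\eta~,\qquad(x,y)=-x^2\theta~,\qquad(x,\theta)=x^2~,\\
(y,\eta)=x^3-3x\theta\eta~,\qquad(\eta,\theta)=3x\eta~.
\end{gathered}
\end{equation}
They are polynomial, and so define an anti-Poisson structure on all of
$\RR^{2|2}$. Take $\rho=1$ in these coordinates. In the Darboux coordinates
this density is $u^{-5}(1-u^3u^*y^*)$, with square root
$u^{-5/2}-\frac12u^{1/2}u^*y^*$. Hence
\begin{equation}
\nu_\rho=-\tfrac14u^2y^*=-\frac{\eta}{4x}~.
\end{equation}
As a check, eq.~\eqref{lap} gives $\Dr\theta=-x/2$ and $\Dr x=\eta$. So
$\Dr^2\theta=-\eta/2$, although all the brackets vanish at $x=0$. No smooth
$\nu$ exists here, but eq.~\eqref{main3} still holds. In the difference
$s^*\nu_\rho-t^*\nu_\rho$ the poles cancel.

\emph{3. The Casimir ambiguity cannot be removed.} On $\RR^{1|1}$ let
$(x,x)=2\theta$. The operators $\rho^{1/2}(\Dr+\nu)\rho^{-1/2}$ on
semidensities are those of the form $\theta(\partial_x^2+U(x))$, and all of
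them are nilpotent. For any diffeomorphism $\phi$, the map
$(x,\theta)\mapsto(\phi(x),\phi'(x)^2\theta)$ preserves the antibracket and
has superdeterminant $1/\phi'$. It therefore acts on $U$ by the classical rule
for Hill operators, cf.\ Ref.~\cite{kp15},
\begin{equation}
U\ \longmapsto\ \phi'^{\,2}\,(U\circ\phi)+\frac{\phi'''}{2\phi'}
-\frac34\Big(\frac{\phi''}{\phi'}\Big)^2~.
\end{equation}
For $\phi=x+x^3$ this shifts $U(0)$ by $3$, so none of the operators is
invariant. Unlike in the regular case, no operator on semidensities is singled
out by $E$ alone.

\appendix

\section{Construction of the Double}
\label{appdouble}

We adapt the argument of Frejlich and M\u{a}rcu\c{t} \cite{fm16}. Let $m_k$ be
multiplication by $k$ in the fibers of $\Pi T^*M$. The horizontal part of $V$
is linear in $\xi$, and its vertical part in a chart is quadratic. Therefore
\begin{equation}
\varphi_\tau\circ m_k=m_k\circ\varphi_{k\tau}~. \label{homog}
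\end{equation}
The flow fixes $M$ and exists near $M$ for $|\tau|\leq1$. Its differential
along $M$ is $(v,\alpha)\mapsto(v+\tau\sharp\alpha,\alpha)$. Along $M$ one
thus finds
\begin{equation}
\omega\big((v,\alpha),(w,\beta)\big)=\alpha(w)-\beta(v)+\alpha(\sharp\beta)~.
\end{equation}
So the closed odd two-form $\omega$ is non-degenerate near $M$. By
eq.~\eqref{homog}, the map $j=m_{-1}\circ\varphi_1$ is an involution, and
$\varphi_\tau\circ j=m_{-1}\circ\varphi_{1-\tau}$. Hence $j^*\omega=-\omega$
and $t=s\circ\varphi_1$.

It remains to prove eq.~\eqref{pair}. Consider pairs of an even vector field
and an odd one-form on $\Pi T^*M$, with the Dorfman bracket
\begin{equation}
[\![(Y,\zeta),(Y',\zeta')]\!]\equiv
\big([Y,Y'],\,\mathcal L_Y\zeta'-\iota_{Y'}d\zeta\big)~.
\end{equation}
Let $L$ be the subbundle of pairs $(Y,s^*\alpha)$ with $ds(Y)=\sharp\alpha$.
In a chart it is spanned by the pairs $(X_f,df)$ with $f=f(z)$, and by the
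pairs $(Y,0)$ with $Y$ constant and vertical. By eq.~\eqref{jac}, the pairing
$\zeta(Y')+\zeta'(Y)$ vanishes on $L$, so on $L$ the bracket obeys the Leibniz
rule in both arguments. The only non-zero brackets of the spanning sections
are
\begin{equation}
[\![(X_f,df),(X_g,dg)]\!]=\big(X_{(f,g)},\,d(f,g)\big)~.
\end{equation}
Hence the sections of $L$ are closed under the bracket.

Since $(V,\lambda)$ is a section of $L$, the flow generated by
$[\![(V,\lambda),\cdot\,]\!]$ preserves $L$. Differentiation in $\tau$ shows
that this flow is
\begin{equation}
(Y,\zeta)\ \longmapsto\ \Big(\varphi_\tau^*Y,\ \varphi_\tau^*\zeta
-\iota_{\varphi_\tau^*Y}\int_0^\tau\!d\sigma\,\varphi_\sigma^*d\lambda\Big)~.
\end{equation}
Take $\tau=1$, $\zeta=0$ and $Y$ vertical. Then $Z=\varphi_1^*Y$ runs through
$\ker dt$. We conclude that for every $Z\in\ker dt$ there is an $\alpha$ with
\begin{equation}
\iota_Z\omega=-s^*\alpha~,\qquad ds(Z)=\sharp\alpha~.
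\end{equation}
The map $Z\mapsto\alpha$ is injective on each fiber, because $\omega$ is
non-degenerate. The two bundles have the same rank, so it is an isomorphism.
For $\alpha=df$ we obtain $dt(X_{s^*f})=0$ and $ds(X_{s^*f})=X_f$, which is
eq.~\eqref{pair}.

\section{Existence of Compatible Connections}
\label{appconn}

Let $\cA$ be antisymplectic of rank $n|n$ with $n\geq2$. This includes
$T\Sigma$ and $T\tilde\Sigma$. Take any $\cA$-connection and subtract half of
its torsion to get a torsion-free $\nabla^0$. As in the even case
\cite{bcgrs}, define
\begin{equation}
\omega(K(u,v),w)\equiv(\nabla^0_u\omega)(v,w)~,\qquad
\nabla^1_uv\equiv\nabla^0_uv+\tfrac13K(u,v)+\tfrac13K(v,u)~.
\end{equation}
Then $\nabla^1$ is torsion-free, and
$(\nabla^1_u\omega)(v,w)=\frac13d\omega(u,v,w)=0$. The remaining defect
\begin{equation}
\kappa(u)\equiv\dv_\rho a(u)-\str(\nabla^1u)
\end{equation}
is tensorial in $u$. It is thus a linear function on the fibers of $\cA$.

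Each fiber is a linear antisymplectic space with a flat odd Laplacian
$\Delta_1$. Let $H$ be an odd, fiberwise cubic function. Its fiberwise
Hamiltonian vector field has the form $y\mapsto\frac12B(y,y)$, where
$\omega(B(u,v),w)=-\partial_u\partial_v\partial_wH$ is totally symmetric. So
$\nabla^1+B$ is torsion-free and preserves $\omega$. By eq.~\eqref{lap},
$\str B(\cdot,y)=-2(\Delta_1H)(y)$. It remains to solve $-2\Delta_1H=\kappa$.

Let $\phi^i,\phi^*_i$ be linear Darboux coordinates on a fiber, with $\phi^i$
even, and let $\chi$ be any one of them. As $n\geq2$, there is an index $k$
different from that of $\chi$, and
\begin{equation}
\Delta_1(\phi^k\phi^*_k\,\chi)=\chi\qquad\text{(no sum over $k$)}~.
\end{equation}
Thus $\Delta_1$ is a surjective bundle map from cubic to linear functions. A
partition of unity gives a global right inverse, and hence a solution $H$.

\section{Proof of the Main Eqs.~\eqref{main1}--\eqref{main3}}
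\label{appmain}

\emph{The first two properties \eqref{lift}.} Let $\Psi$ be a local
anticanonical transformation of $\Sigma$ with $s\circ\Psi=\psi_1\circ s$ and
$t\circ\Psi=\psi_2\circ t$, where $\psi_1,\psi_2$ are local diffeomorphisms of
$M$. It pulls the frame in eq.~\eqref{hatrho} back to a frame of the same kind
for the charts $\psi_1^*z$ and $\psi_2^*w$. Therefore
\begin{equation}
\Psi^*(\rho_1\boxtimes\rho_2)=\psi_1^*\rho_1\boxtimes\psi_2^*\rho_2~.
\label{nat}
\end{equation}
Let $f$ be odd. By eq.~\eqref{pair}, the flow of $X_{s^*f}$ is such a
transformation, where $\psi_1$ is the flow of $X_f$ and $\psi_2$ is the
identity. So is the flow of $X_{t^*f}$, where $\psi_1$ is the identity and
$\psi_2$ is the flow of $-X_f$. Differentiating eq.~\eqref{nat} gives
\begin{equation}
\dv_{\hr}X_{s^*f}=s^*\dv_\rho X_f~,\qquad
\dv_{\hr}X_{t^*f}=-t^*\dv_\rho X_f~.
\end{equation}
By eq.~\eqref{lap}, these are the first two properties.

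\emph{The third property \eqref{lift}.} Since $j$ reverses the antibracket,
one has $\Delta_{j^*\hr}\,j^*=-j^*\Delta_{\hr}$ and $\nu_{j^*\hr}=-j^*\hn$.
Consequently
\begin{equation}
\Delta_{j^*\hr}\,s^*=\Delta_{j^*\hr}\,j^*t^*=-j^*\Delta_{\hr}\,t^*
=j^*t^*\Dr=s^*\Dr=\Delta_{\hr}\,s^*~.
\end{equation}
Write $j^*\hr=F\hr$. Equations~\eqref{rescale} and \eqref{comm} now give
$F=t^*(F|_M)$. From $j^2=\mathrm{id}$ we get $F\,j^*F=1$, so $(F|_M)^2=1$.
Thus $F$ is locally constant, and $\hn=\nu_{j^*\hr}=-j^*\hn$. As $j$ fixes
$M$, it follows that $\hn|_M=0$.

\emph{Equation \eqref{main1}.} Apply eq.~\eqref{known} on $\Sigma$. It gives
$\hR=-8\hn$ and $X_{\hn}=\Delta_{\hr}^2$. With eq.~\eqref{lift} this yields
\begin{equation}
(\hn,s^*f)=s^*(\Dr^2f)~,\qquad(\hn,t^*f)=t^*(\Dr^2f)~. \label{key}
\end{equation}
By eqs.~\eqref{nil} and \eqref{pair}, $\Dr+\nu$ is nilpotent if and only if
$(\hn-s^*\nu,s^*f)=0$ for all $f$. By eq.~\eqref{comm} and $\hn|_M=0$, this is
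equivalent to $\hn-s^*\nu=-t^*\nu$.

\emph{Equation \eqref{main2}.} On $\tilde\Sigma$, the density $\hr$ has the
odd Laplacian $\Delta_{\hr}+\partial_c\partial_{c^*}$ and the odd scalar
$\hn$. The function $\psi\equiv1+c\,c^*\,t^*\nu$ has zero antibracket with
every $s^*f$, so $\Delta_{\tilde\rho}s^*=s^*\Dr$. Using eqs.~\eqref{known},
\eqref{lift} and $(c^*)^2=(t^*\nu)^2=0$, we find
\begin{equation}
-\frac{\tilde R}{8}
=\hn+\psi^{-1}(\Delta_{\hr}+\partial_c\partial_{c^*})\psi
=\hn+t^*\nu+c\,c^*\,t^*(\Dr\nu)~.
\end{equation}
If $\Dr+\nu$ is nilpotent, the right-hand side is $s^*\nu$ by
eqs.~\eqref{nil} and \eqref{main1}. Conversely, if it is $s^*\nu$, then setting
$c^*=0$ gives the right-hand condition in eq.~\eqref{main1}.

\emph{Equation \eqref{main3}.} Let $D$ be the Euler vector field of
$\Pi T^*M$. Differentiating eq.~\eqref{homog} at $k=1$ gives
$d\varphi_\tau(D)=D+\tau V$. Moreover $\iota_Dd\lambda=\lambda$, and
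$\iota_Vd\lambda=\mathcal L_V\lambda$ because
$\lambda(V)=\xi(\sharp\xi)=0$. Hence
\begin{equation}
\iota_D\omega=\int_0^1\!d\tau\,\varphi_\tau^*(\lambda+\tau\mathcal L_V\lambda)
=\int_0^1\!d\tau\,\frac{d}{d\tau}\big(\tau\varphi_\tau^*\lambda\big)
=\varphi_1^*\lambda~.
\end{equation}
The second eq.~\eqref{key} says that $dt(X_{\hn})=\Dr^2$. Therefore
\begin{equation}
D\hn=\omega(D,X_{\hn})=(\varphi_1^*\lambda)(X_{\hn})=\varphi_1^*h~.
\end{equation}
Evaluating this at $\tau\xi$ and using eq.~\eqref{homog} gives
$\frac{d}{d\tau}\hn(\tau\xi)=h(\varphi_\tau(\xi))$. Integration from $0$ to
$1$, with $\hn|_M=0$, proves eq.~\eqref{main3}.

\section{Proof of Eq.~\eqref{main4}}
\label{appalg}

By a \emph{free action} of $\cA$ we mean a surjective submersion $\pi:G\to M$
together with a $C^\infty(M)$-linear, bracket-preserving map $u\mapsto u^G$
into vector fields on $G$. We require that $d\pi(u^G)=a(u)$, and that a frame
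of $\cA$ is mapped to independent vector fields.

A free action always exists. The manifold $\Pi\cA^*$ carries the Schouten
antibracket
\begin{equation}
(\ell_u,\ell_v)=\ell_{[u,v]}~,\qquad(\ell_u,f)=a(u)f~,\qquad(f,g)=0~,
\end{equation}
where $\ell_u$ is the fiberwise linear function defined by $u$. Take a double
of $\Pi\cA^*$, with first projection $s$. Let $G$ be the inverse image of the
zero section under $s$, and put $\pi\equiv s|_G$ and
$u^G\equiv X_{s^*\ell_u}|_G$. These fields are tangent to $G$, because the
constraints $s^*\ell_v$ that define $G$ are in involution. They are
$C^\infty(M)$-linear in $u$, because $s^*\ell_u$ vanishes on $G$. They are
independent on a frame, because $s$ is a submersion and the double is
non-degenerate. The remaining two properties follow from eqs.~\eqref{jac} and
\eqref{pair}.

Now fix any free action. The fields $u^G$ span an integrable distribution that
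is isomorphic to $\pi^*\cA$. Through this isomorphism the leaves inherit an
antisymplectic form. They also inherit a torsion-free antisymplectic
connection, given by $\nabla^G_{u^G}v^G\equiv(\nabla_uv)^G$. Its odd scalar
curvature is $\pi^*R$, and $\dv_{\nabla^G}u^G=\pi^*\dv_\rho a(u)$.

We claim that locally there is a density $\mu$ along the leaves with
\begin{equation}
\dv_\mu u^G=\pi^*\dv_\rho a(u)~. \label{mu}
\end{equation}
Take any density $\mu_0$ along the leaves. The difference
$\gamma(u^G)\equiv\pi^*\dv_\rho a(u)-\dv_{\mu_0}u^G$ is tensorial, and defines
a one-form along the leaves. It is closed, since the divergence of any density
satisfies $\dv[X,Y]=X\dv Y-Y\dv X$. Locally $\gamma=dF$, and $\mu=e^F\mu_0$
solves eq.~\eqref{mu}. Note that eq.~\eqref{mu} does not involve $\nabla$.

By eq.~\eqref{algbr}, the Hamiltonian vector field of $\pi^*f$ along the
leaves is $u_f^G$. Equations~\eqref{lap} and \eqref{mu} then give
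$\Delta_\mu\pi^*=\pi^*\Dr$. The connection $\nabla^G$ is compatible with
$\mu$. We may therefore apply eq.~\eqref{known} in a foliation chart, with the
transverse coordinates as parameters. The result is
\begin{equation}
\pi^*R=-8\nu_\mu~,\qquad
\pi^*\Big(\Dr-\frac R8\Big)=(\Delta_\mu+\nu_\mu)\,\pi^*~. \label{desc}
\end{equation}
The map $\pi^*$ is injective. The first equation thus shows that $R$ is
independent of $\nabla$, and the second proves eq.~\eqref{main4}.

If $\rho$ is replaced by $\psi^2\rho$, then $\pi^*(\psi^2)\mu$ solves
eq.~\eqref{mu}. By eqs.~\eqref{known} and \eqref{desc}, $-R/8$ changes by
$\psi^{-1}(\Dr\psi)$. By eq.~\eqref{rescale}, the operator on semidensities is
then unchanged. This proves part (b).

For part (c), let $G$ be the product of the chart with the model fiber of
$\cA$. For constant sections $u$, put $u^G\equiv a(u)+\partial_u$, where
$\partial_u$ is the translation of the second factor. This is a free action.
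The leaves are affine spaces with a constant antisymplectic form, and in
affine coordinates $\mu=\pi^*\rho$ solves eq.~\eqref{mu}. Hence
\begin{equation}
\nu_\mu=\pi^*\big(\rho^{-1/2}\Delta_1\rho^{1/2}\big)=\pi^*\nu_\rho~,
\end{equation}
where the last step uses that $E^{AB}$ is constant in the chart. The first
eq.~\eqref{desc} now gives $R=-8\nu_\rho$.

\begin{thebibliography}{99}
\bibitem{bv81} I.A.~Batalin and G.A.~Vilkovisky,
Phys.\ Lett.\ B {\bf 102} (1981) 27.
\bibitem{b06} K.~Bering, \emph{A note on semidensities in antisymplectic
geometry}, J.\ Math.\ Phys.\ {\bf 47} (2006) 123513.
\bibitem{b07} K.~Bering, \emph{Semidensities, second-class constraints and
conversion in anti-Poisson geometry}, arXiv:0705.3440.
\bibitem{bb07} I.A.~Batalin and K.~Bering, \emph{Odd scalar curvature in
field-antifield formalism}, J.\ Math.\ Phys.\ {\bf 49} (2008) 033515,
arXiv:0708.0400.
\bibitem{k04} H.M.~Khudaverdian, \emph{Semidensities on odd symplectic
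supermanifolds}, Commun.\ Math.\ Phys.\ {\bf 247} (2004) 353.
\bibitem{bb08} I.A.~Batalin and K.~Bering, \emph{Odd scalar curvature in
anti-Poisson geometry}, Phys.\ Lett.\ B {\bf 663} (2008) 132.
\bibitem{kv02} H.M.~Khudaverdian and Th.~Voronov, \emph{On odd Laplace
operators}, arXiv:math/0205202.
\bibitem{kp15} H.M.~Khudaverdian and M.~Peddie, \emph{Odd Laplacians:
geometrical meaning of potential, and modular class}, arXiv:1509.05686.
\bibitem{bpx22} K.~Behrend, M.~Peddie and P.~Xu, \emph{Quantization of
$(-1)$-shifted derived Poisson manifolds}, arXiv:2206.02048.
\bibitem{hvv20} R.~Hern\'andez-Amador, J.A.~Vallejo and Yu.~Vorobiev,
\emph{Symplectic scalar curvature on supermanifolds}, arXiv:2009.12973.
\bibitem{w83} A.~Weinstein, \emph{The local structure of Poisson manifolds},
J.\ Diff.\ Geom.\ {\bf 18} (1983) 523.
\bibitem{k87} M.V.~Karasev, Math.\ USSR Izv.\ {\bf 28} (1987) 497.
\bibitem{cm10} M.~Crainic and I.~M\u{a}rcu\c{t}, \emph{On the existence of
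symplectic realizations}, arXiv:1009.2085.
\bibitem{fm16} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{On dual pairs in Dirac
geometry}, arXiv:1602.02700.
\bibitem{nt01} R.~Nest and B.~Tsygan, Asian J.\ Math.\ {\bf 5} (2001) 599.
\bibitem{s02} P.~\v{S}evera, \emph{Noncommutative differential forms and
quantization of the odd symplectic category}, arXiv:math/0210169;
\emph{Forms, half-densities, and the quantum odd symplectic category in the BV
formalism}, arXiv:2606.23902.
\bibitem{wx91} A.~Weinstein and P.~Xu, \emph{Extensions of symplectic
groupoids and quantization}, J.\ Reine Angew.\ Math.\ {\bf 417} (1991) 159.
\bibitem{cms18} A.~Cabrera, I.~M\u{a}rcu\c{t} and M.A.~Salazar, \emph{Local
formulas for multiplicative forms}, arXiv:1809.01546.
\bibitem{w97} A.~Weinstein, \emph{The modular automorphism group of a Poisson
manifold}, J.\ Geom.\ Phys.\ {\bf 23} (1997) 379.
\bibitem{bcgrs} P.~Bieliavsky, M.~Cahen, S.~Gutt, J.~Rawnsley and
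L.~Schwachh\"ofer, \emph{Symplectic connections},
Int.\ J.\ Geom.\ Methods Mod.\ Phys.\ {\bf 3} (2006) 375.
\end{thebibliography}

\end{document}
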